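\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\i{\mathrm{i}}
\def\Tr{\operatorname{Tr}}
\def\Kbar{\overline{K_2(0)}}

\begin{document}

\title{Arithmetic level compressibility in quantum maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the spectral form factor at small argument for the quantum maps of Giraud, Marklof and O'Keefe, for every rational parameter $a/b$. Its time average is a finite combination of Euler products. In general it differs from the accepted value $1/b$ and depends on the residue class of the dimension $N$, and it need not tend to zero as $b\to\infty$. The proof covers times up to $N^{1/6-\epsilon}$ and gives the level compressibility for smooth windows of as few as $N^{5/6+\epsilon}$ levels.
\end{abstract}

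\section{Introduction}

Two conjectures underlie the statistical theory of quantum spectra: integrable dynamics should produce Poisson statistics \cite{BT}, and chaotic dynamics those of random matrices \cite{BGS84}. The spectral form factor at the origin equals $1$ in the first case and $0$ in the second. Pseudo-integrable billiards are expected to lie in between, and for some of them the value has been computed from periodic orbits in the diagonal approximation \cite{BGS01}.

Giraud, Marklof and O'Keefe \cite{GMO} found similar behaviour in a family of quantized torus maps with a parameter $\alpha$. For $\alpha=a/b$ and prime dimension $N$ they obtained the time averaged form factor $1/b$. They gave related values when $N$ is a fixed prime times a large prime. Later work replaced the quadratic kinetic phases of the map by random ones. For those ensembles the compressibility on the scale of the mean level spacing was found to be $1/b$, or $2/b$ with time-reversal symmetry \cite{BS,BDS,Bog}. For the deterministic map we know of no evaluation other than that of \cite{GMO}.

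That evaluation assumes that the trace of the $n$th power of the propagator is asymptotic to the trace of the quantized $n$th iterate. In this paper we show that the assumption fails, and we compute the form factor without it. The potential has a jump, which cuts each family of periodic orbits into strips with different phases. A flux line in a billiard has an analogous effect \cite{BGS01}, and phases that are invisible classically also affect the form factor of baker's maps \cite{SVG}.

The classical map is $\Phi_\alpha(p,q)=(p+\alpha,\,q+2p+2\alpha)$ on $\RR^2/\ZZ^2$. Write $e(x)=\exp(2\pi\i x)$, and $\{x\}$ for the fractional part. The propagator of \cite{GMO} is the unitary matrix $U=U_0V$ on $\CC^N$, where
\begin{equation}
\langle Q'|U_0|Q\rangle=\frac1N\sum_{P=0}^{N-1}e\Big(\frac{P(Q'-Q)-P^2}{N}\Big)
\end{equation}
and $V$ is multiplication by $e(N\alpha\{Q/N\})$. The form factor is
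\begin{equation}
K_2(n/N)=N^{-1}|\Tr U^n|^2 .
\end{equation}

\begin{theorem}\label{T1}
Fix $\alpha=a/b$ in lowest terms, an integer $\rho\ge1$ and $\epsilon>0$. Let $N=\rho R$, where $R$ runs through the primes in a reduced residue class modulo $M=8\rho b^2$. If $T,N\to\infty$ in any manner with $T\le N^{1/6-\epsilon}$, then
\begin{equation}\label{main}
\frac1T\sum_{n=1}^TK_2(n/N)\longrightarrow
\Kbar:=\frac1b\sum_{\chi,\chi'}C(\chi,\chi')E(\chi,\chi')>0 .
\end{equation}
The sum is over Dirichlet characters modulo $M$. The Euler products $E$ are given by \eqref{mean} and \eqref{Ep}, and the coefficients $C$ by \eqref{C}.
\end{theorem}

Since $T$ may grow arbitrarily slowly, the same value results if first $N\to\infty$ (with upper or lower limits) and then $T\to\infty$, which is the order used in \cite{GMO}. In the next statement, products are over primes $p$, $\psi$ is the Legendre symbol modulo $b$, and
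\[
r_p=1+\frac{4p^3}{(p+1)^2(p^3+1)} .
\]

\begin{theorem}\label{T2}
Let $N$ be prime. Then $\Kbar=1/2$ for $b=2$. For $b=3,4,5$, respectively,
\begin{align}
\Kbar&=\frac19+\frac29\cdot\frac{76}{73}\prod_{\substack{p>3\\ p\not\equiv\pm1\,(9)}}
\Big(1+\frac{3p^3(p^2-p+1)}{(p+1)(p^6+p^3+1)}\Big),\label{b3}\\
\Kbar&=\frac3{16}+\frac1{16}\prod_{p\equiv\pm3\,(8)}r_p,\label{b4}\\
\Kbar&=\frac1{10}+\frac7{50}\cdot\frac{85}{81}\prod_{\substack{p>2\\ p\equiv\pm2\,(5)}}r_p
-\psi(Na)\frac{\sqrt5}{25}\prod_{p\equiv\pm2\,(5)}\frac{p^2+p-1}{p^2+p+1}.\label{b5}
\end{align}
Each of these three values exceeds $1/b$. Now let $b\to\infty$ through primes, with $2Na\equiv j\pmod b$ for a fixed integer $j\ge1$. Then $\Kbar\to0$ if $j$ is even, and $\Kbar\to K_\infty/j^2$ if $j$ is odd, with $K_\infty>0$ given by \eqref{Kinf}.
\end{theorem}

The first factors of the products give approximately $0.39$ for $b=3$ and $0.28$ for $b=4$. For $b=5$ they give $0.254$ or $0.355$, and $K_\infty\approx0.31$.

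To relate $\Kbar$ to the level compressibility, let $\theta_j$ be the eigenphases of $U$. Take a real window $\Omega$ with $\int\Omega^2=1$, and put $\ell=L/N$. Let $\Sigma^2_\Omega(L)$ be the variance of
$\sum_{j}\sum_{m\in\ZZ}\Omega\big((\theta_j-\xi+2\pi m)/2\pi\ell\big)$
for $\xi$ uniform in $[0,2\pi)$. Poisson summation gives
\begin{equation}\label{var}
\frac{\Sigma_\Omega^2(L)}{L}=2\ell\sum_{n\ge1}K_2(n/N)\,|\widehat\Omega(n\ell)|^2 .
\end{equation}
Suppose that $N^{5/6+\epsilon}\le L=o(N)$ and that $\Omega$ is a Schwartz function. The terms with $n>N^{1/6-\epsilon/2}$ contribute $o(1)$, because $K_2\le N$ and $n\ell>N^{\epsilon/2}$. Theorem \ref{T1} and partial summation apply to the others, and so
\begin{equation}
\Sigma_\Omega^2(L)/L\longrightarrow\Kbar .
\end{equation}
If $\Omega$ is the indicator of a unit interval, we keep only the terms with $n\ell$ below a large constant and obtain $\liminf\Sigma_\Omega^2(L)/L\ge\Kbar$. Thus $1/b$ is excluded for sharp windows too when $b=3,4,5$. We do not prove the matching upper bound for sharp windows. Nor do we treat times of order $N$, so there is no conflict with \cite{BS,BDS,Bog}.

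\section{Spectral form factor at small argument}\label{sec2}

Times with $n\alpha\notin\ZZ$ are handled by the rank-one relation of Bogomolny and Schmit \cite{BS}. The shift $S|Q\rangle=|Q+1\rangle$ commutes with $U_0$, and hence $SUS^{-1}=e(-\alpha)U\Delta$ with $\Delta=\operatorname{diag}(e(N\alpha),1,\dots,1)$. The trace norm of $(U\Delta)^n-U^n$ is at most $2n$, so
\begin{equation}\label{rank}
|1-e(n\alpha)|\,|\Tr U^n|\le2n .
\end{equation}
In particular, the value $0$ found in \cite{GMO} for irrational $\alpha$ is correct.

For $\alpha=a/b$ and $n=bk$ we prove in the Appendix that, with an absolute implied constant,
\begin{equation}\label{trace}
\Tr U^n=\sqrt N\,e\Big(\frac{N\alpha^2n(n^2-1)}{12}-\frac18\Big)\kappa(k)+O(n^3\log N),
\end{equation}
where
\begin{align}
\kappa(k)&=\frac1{\sqrt{2n}}\sum_{m\bmod 2n}e\Big(\frac{Nm^2}{4n}\Big)A(k,m),\label{kappa}\\
A(k,m)&=\int_0^1e\bigg(N\alpha\sum_{j=0}^{n-1}\Big(\Big\{q+\frac{jm}n+\alpha j^2\Big\}-q\Big)\bigg)dq .\label{A}
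\end{align}
The index $m$ labels the families of periodic points. The amplitudes $A(k,m)$ are absent from the trace of the quantized iterate.

For example, take $\alpha=1/4$, $n=4$ and $N$ odd. The amplitude vanishes for odd $m$, and the four even $m$ give equal terms of modulus $1/2$. Hence $K_2(4/N)\to1/2$, whereas the value in \cite{GMO} is $1$.

By \eqref{rank}, \eqref{trace} and the Cauchy--Schwarz inequality, the limit in \eqref{main} is $1/b$ times the limiting mean of $|\kappa(k)|^2$ over $k\le J$. We must compute this mean as $J\to\infty$, uniformly in $R>J$.

We first evaluate the amplitudes. Put $d=\gcd(k,m)$, $u=k/d$ and $v=m/d$. Write $j=r+bl$ in \eqref{A} and use
$\sum_{l=0}^{k-1}\{y+lv/u\}=d\{uy\}+(k-d)/2$.
The sum over $j$ becomes
\[
d\bigg(\sum_{r=0}^{b-1}\Big\{uq+\frac{aur^2+vr}{b}\Big\}-buq\bigg)+\frac{b(k-d)}2 ,
\]
which is constant on each interval $t\le buq<t+1$ with $t\in\ZZ$. Therefore
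\begin{equation}\label{AB}
A(k,m)=B(Nad,k/d,m/d),
\end{equation}
where
\begin{align}
B(c,u,v)&=\frac{(-1)^{c(u-1)}}b\sum_{t\bmod b}e\Big(\frac cb F(au,v,t)\Big),\\
F(u,v,t)&=\sum_{r=0}^{b-1}\Big\{\frac{ur^2+vr+t}{b}\Big\}-t .
\end{align}
We have $|B|\le1$. Since $bF\in\ZZ$, the function $B$ depends only on $c,u$ modulo $2b^2$ and on $v$ modulo $b$.

Next we separate the primes dividing $M$ from the others. Write $k=k_0k_1$, where all prime factors of $k_0$ divide $M$ and $\gcd(k_1,M)=1$. In \eqref{kappa} set $m=k_1x+2bk_0y$, with $x$ modulo $2bk_0$ and $y$ modulo $k_1$. Then $\gcd(k,m)=\gcd(k_0,x)\gcd(k_1,y)$, and
\[
\frac{m^2}{4n}\equiv\frac{k_1x^2}{4bk_0}+\frac{bk_0y^2}{k_1}\pmod 1 .
\]
The Gauss sum $\sum_ye(Nbk_0y^2/k_1)$ has modulus $\sqrt{k_1}$. Let $c_k(d)$ be its part with $\gcd(k_1,y)=d$, divided by the whole sum. Then $\sum_dc_k(d)=1$ and
\begin{equation}\label{split}
|\kappa(k)|=\Big|\sum_{d\mid k_1}H_{k_0}(k_1,d)\,c_k(d)\Big| .
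\end{equation}
Here, for $u,d$ coprime to $M$,
\begin{equation}\label{H}
H_{k_0}(u,d)=\frac1{\sqrt{2bk_0}}\sum_{x\bmod 2bk_0}e\Big(\frac{Nux^2}{4bk_0}\Big)
B\Big(Nad_0d,\;u\bar d\frac{k_0}{d_0},\;u\bar d\frac{x}{d_0}\Big),
\end{equation}
with $d_0=\gcd(k_0,x)$ and $d\bar d\equiv1\pmod M$. We need three properties of this finite sum.

(i) \emph{It depends on $R,u,d$ only modulo $M$.} This is clear for the weight $B$. An integer congruent to $1$ modulo $M$ has, by Hensel's lemma, a square root $t\equiv1\pmod b$ modulo $4bk_0$. Such a factor in the phase is removed by substituting $x\mapsto t^{-1}x$, which preserves the weight.

(ii) \emph{It is $O_M(k_0^{1/8})$.} For each $d_0\mid k_0$, the relevant $x$ form at most $M$ residue classes modulo $D=d_0\gcd(M,2bk_0/d_0)$. The weight is constant on each class. By squaring and differencing, the sum of the phases over one class has squared modulus at most $(2bk_0/D)\gcd(ND,2bk_0)\le2bk_0\rho$. Finally, $k_0$ has $O(k_0^{1/8})$ divisors.

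(iii) \emph{If $M^4\mid k$, it is independent of $d$ and has modulus $\sqrt\rho$.} Consider a nonzero class of $x$ modulo $M$, and choose $p^s\,\|\,M$ with $p^s\nmid x$. The shifts $x\mapsto x+2bk_0l/p^{2s}$ preserve the class and the weight. They multiply the phase by $e(Nuxl/p^{2s})$, a nontrivial character of $l$. The class therefore contributes zero, with or without the weight. For $M\mid x$ the weight is $1$. So \eqref{H} equals the unweighted sum, whose modulus is $\sqrt\rho$.

By (i) we may expand
\begin{equation}\label{h}
H_{k_0}(u,d)=\sum_{\chi\bmod M}h_{k_0,u}(\chi)\,\chi(d).
\end{equation}
We are thus led to the sums $\Lambda_f(k)=\sum_{d\mid k_1}f(d)c_k(d)$, where $f$ is completely multiplicative and $|f|\le1$.

For $p^v\,\|\,k_1$ put $w=Nbk/p^v$. For $0\le j\le v$, let $\sigma_p(j)$ be the part of $\sum_{y\bmod p^v}e(wy^2/p^v)$ with $p^j\mid y$, divided by the whole sum. Put $\sigma_p(v+1)=0$. The Chinese remainder theorem gives
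\begin{equation}\label{local}
c_k(d)=\prod_{p\mid k_1}\big(\sigma_p(j_p)-\sigma_p(j_p+1)\big),\qquad p^{j_p}\,\|\,d .
\end{equation}
Hence
\[
\Lambda_f(k)=\prod_{p\mid k_1}\lambda_p,\qquad
\lambda_p=1+(f(p)-1)\sum_{j=1}^vf(p)^{j-1}\sigma_p(j).
\]
In Section \ref{sec3} we also use odd moduli $M$. For that purpose we define $\sigma_2(j)$ in the same way from $\sum_{y\bmod 2^{v+2}}e(wy^2/2^{v+2})$, and $c_k(d)$ by \eqref{local}. The argument from here to \eqref{Ep} needs only that $M$ is divisible by the prime factors of $\rho b$.

Recall the classical values of the Gauss sum. Modulo an odd prime power $p^v$ it is $p^{v/2}$ for even $v$, and $(\frac wp)\varepsilon_pp^{v/2}$ for odd $v$, where $\varepsilon_p=1$ or $\i$ according as $p\equiv1$ or $3\pmod 4$. Modulo $2^r$ it is $0$ for $r=1$, $(1+\i^w)2^{r/2}$ for even $r\ge2$, and $e(w/8)2^{(r+1)/2}$ for odd $r\ge3$.

It follows that $\sigma_p(j)=1$ for $2j\le v$. For larger $j$ all terms of the partial sum equal $1$, except that $\sigma_2(j)=0$ when $2j=v+1$. With $X=f(p)/p$ and $\xi_h=(X-1/p)(1-X^h)/(1-X)$ we obtain
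\begin{equation}\label{lambda}
\lambda_p=f(p)^h\times
\begin{cases}
1+\xi_h, & p>2,\ v=2h,\\
1+(\frac wp)\bar\varepsilon_p\sqrt p\;\xi_{h+1}, & p>2,\ v=2h+1,\\
1+(1-\i^w)\,\xi_h, & p=2,\ v=2h,\\
1+e(-w/8)f(2)\,\xi_h, & p=2,\ v=2h+1.
\end{cases}
\end{equation}
The same values show that
\begin{equation}\label{maj}
\sum_{d\mid k_1}|c_k(d)|\,d^{1/8}\le\Psi(k_1),
\end{equation}
where $\Psi$ is multiplicative, $\Psi(p)=1+2p^{-3/8}$, and $\Psi(p^v)=4p^{v/8}$ for $v\ge2$. Moreover, for every $J$,
\begin{equation}\label{third}
\frac1J\sum_{k\le J}\Psi(k)^3\le\prod_p\Big(1+\sum_{v\ge1}\frac{\Psi(p^v)^3-1}{p^v}\Big)<\infty .
\end{equation}
By H\"older's inequality, a proportion $\delta$ of the integers $k\le J$ contributes only $O(\delta^{1/3})$ to the mean of $\Psi^2$.

Let $f,g$ be two functions as above, and fix $k_0$ and a reduced class $u$ modulo $M$. We claim that, uniformly in $R>J$,
\begin{equation}\label{mean}
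\frac1J\sum_{\substack{k=k_0k_1\le J\\ k_1\equiv u\,(M)}}\Lambda_f(k)\overline{\Lambda_g(k)}
\longrightarrow\frac{E(f,g)}{Mk_0},\qquad E(f,g)=\prod_{p\nmid M}E_p(f,g).
\end{equation}
Here $E_p$ is the expectation of $\lambda_p(f)\overline{\lambda_p(g)}$ when $v$ has the law $(1-1/p)p^{-v}$ and $w$ is an independent uniform unit modulo $p$ (modulo $8$ if $p=2$).

To prove this, fix a large $P$. A proportion at most $1/P$ of the $k\le J$ is divisible by $p^2$ for some $p>P$. The mean of $\sum_{p>P,\;p\,\|\,k}|\lambda_p-1|$ is at most $2\sum_{p>P}p^{-3/2}$. Thus $\prod_{p>P}\lambda_p$ is close to $1$ outside a set of small proportion. By \eqref{maj} and \eqref{third}, omitting it causes an error which tends to zero as $P\to\infty$, uniformly in $J$ and $R$. We may likewise discard those $k$ divisible by a high power of some $p\le P$. What remains is periodic in $k_1$, with a period independent of $R$. Its mean factorizes by the Chinese remainder theorem, and \eqref{mean} follows.

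To evaluate $E_p$, put $Y=\overline{g(p)}/p$ and $Z=XY$, and let $\xi_h'$ be $\xi_h$ with $Y$ in place of $X$. From \eqref{lambda},
\[
E_p=\Big(1-\frac1p\Big)\sum_{h\ge0}Z^h\Big(1+\frac1p+\xi_h+\xi_h'+t_h\Big),
\]
where $t_h=\xi_h\xi_h'+\xi_{h+1}\xi_{h+1}'$ for $p>2$, and $t_h=2(1+Z)\xi_h\xi_h'$ for $p=2$. Summing the geometric series gives
\begin{multline}\label{Ep}
E_p(f,g)=\frac{1-1/p}{1-Z}\bigg[1+\frac1p+\frac{Z(X-1/p)}{1-XZ}+\frac{Z(Y-1/p)}{1-YZ}\\
+\gamma_p\frac{(X-1/p)(Y-1/p)(1+Z+Z^2)}{(1-XZ)(1-YZ)}\bigg],
\end{multline}
with $\gamma_p=1$ for $p>2$ and $\gamma_2=2Z$. Note that $E_p=1+O(p^{-2})$, and that $E_p=1$ if $f(p)=g(p)=1$.

Finally, (ii) and \eqref{maj} give $\kappa(k)=O_M(\Psi(k))$. The integers $k$ with large $k_0$ have small proportion, since $\sum1/k_0$ converges. We may therefore insert \eqref{h} in \eqref{split} and sum \eqref{mean} over $k_0$ and $u$. This proves \eqref{main} with
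\begin{equation}\label{C}
C(\chi,\chi')=\sum_{k_0}\frac1{Mk_0}\sum_{u\in(\ZZ/M\ZZ)^\times}
h_{k_0,u}(\chi)\,\overline{h_{k_0,u}(\chi')} .
\end{equation}
The series runs over integers composed of primes dividing $M$, and it converges absolutely by (ii). By (iii), $\Kbar\ge\rho/(bM^4)>0$. This completes the proof of Theorem \ref{T1}.

\section{Small and large denominators}\label{sec3}

We now take $N$ prime and prove Theorem \ref{T2}. Let $\chi_4$ be the nontrivial character modulo $4$, and let $\chi_8(d)=(\frac2d)$.

For $b=2$ one has $B=1$ if $u,v$ are both odd, and $B=\cos(\pi c/2)$ if they have opposite parity. For odd $k$, then, $A(k,m)$ is the indicator of the odd $m$. The even $m$ contribute nothing to the complete Gauss sum, so $|\kappa(k)|=1$. For even $k$ we find $A(k,m)=\cos(\pi(m-k)/2)$, and completing the square again gives $|\kappa(k)|=1$. Hence $\Kbar=1/2$.

For $b=4$, listing the four residues $aur^2+vr$ gives
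\[
B(c,u,v)=
\begin{cases}
\frac14\big(3+(-1)^c\big)\,e\big(c\,\chi_4(au+v)/8\big), & u\text{ odd},\ v\text{ even},\\
\cos(\pi c/2), & u\text{ odd},\ v\text{ odd},\\
(-1)^{c/4}\,\mathbf 1_{4\mid c}, & u\text{ even},\ v\text{ odd}.
\end{cases}
\]
Substituting in \eqref{H}, we obtain
\[
H_1(u,d)=\frac{\chi_8(d)}{\sqrt2}\,e\Big(\frac{Na\chi_4(au)}8\Big),\qquad
H_2(u,d)=e\Big(\frac{Nu}4\Big)-e\Big(\frac{Nu}8\Big).
\]
For $4\mid k_0$ the weight in \eqref{H} is $(-1)^{x/4}\mathbf 1_{4\mid x}$, up to a sign depending only on $k_0$. In that case $H_{k_0}$ has modulus $1$ and is independent of $d$. The three cases have densities $\frac12,\frac14,\frac14$, and the corresponding means of $|\kappa|^2$ are $\frac12E(\chi_8,\chi_8)$, $2$ and $1$. When $f(p)=g(p)=-1$, formula \eqref{Ep} gives $r_p$ for $p>2$, and $85/81$ for $p=2$. This proves \eqref{b4}.

Let $b$ now be an odd prime. Since $U$ depends only on $\alpha$ modulo $1$, we may take $a$ even. Note that
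\begin{equation}\label{Fmod}
F(u,v,t)\equiv u(b-1)(2b-1)/6\pmod1,
\end{equation}
so $F$ is an integer for $b\ge5$.

Suppose first that $b\mid k$. If $b\nmid m$, then $F=(b-1)/2-t$ in \eqref{AB} and $b\nmid c$, so $A(k,m)=0$. If $b\mid m$, then \eqref{Fmod} shows that $A(k,m)$ is a unimodular constant. The remaining Gauss sum has modulus $b\sqrt{2k/b}$, and so $|\kappa(k)|=1$.

If $b\nmid k$, write $m=2kx+by$, with $x$ modulo $b$ and $y$ modulo $2k$. Then $d=\gcd(k,y)$ and $v\equiv2ux\pmod b$. Completing the square in $r$ gives
\[
F(au,v,t)=F(au,0,t-s)-s,\qquad as\equiv ux^2\pmod b .
\]
Hence $A(k,m)=e(-Nkx^2/b)B(Nad,u,0)$. The first factor cancels the dependence on $x$ in $e(Nm^2/4n)=e(Nkx^2/b)\,e(Nby^2/4k)$.

The number $B(c,u,0)$ depends on $u$ only through $\psi(u)$. We denote it by $B^\pm(c)$ when $\psi(auc)=\pm1$. Factorizing the sum over $y$ yields
\begin{equation}\label{prime}
|\kappa(k)|=\sqrt b\;\Big|\sum_{d\mid k}B^\pm(Nad)\,c_k(d)\Big|,\qquad \psi(Nk)=\pm1 .
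\end{equation}
Here $c_k$ is given by \eqref{local} with $M=b$, or $M=9$ if $b=3$. Expand $B^\pm=\sum_\chi\beta_\chi^\pm\chi$ in characters to this modulus. Then \eqref{mean} gives the finite formula
\begin{equation}\label{Kprime}
\Kbar=\frac1{b^2}+\frac{b-1}{2b}\sum_\pm\sum_{\chi,\chi'}
\beta^\pm_\chi\overline{\beta^\pm_{\chi'}}\;\chi(Na)\overline{\chi'(Na)}\,E(\chi,\chi').
\end{equation}

For $b=3$ the values of $F(1,0,t)$ are $\frac23,\frac23,-\frac43$, and those of $F(2,0,t)$ are their negatives. Thus
\[
\sqrt3\,B^\pm(c)=e(\pm11/36)\,\chi_9(c)^{\pm1},
\]
where $\chi_9(c)=e\big(2(c\psi(c)-1)/9\big)$ is a cubic character modulo $9$. So $\Kbar=(1+2E(\chi_9,\chi_9))/9$, which by \eqref{Ep} is \eqref{b3}.

For $b=5$ the values of $F(1,0,t)$ are $2,0,0,0,-2$, and those of $F(2,0,t)$ are $2,2,0,-2,-2$. With $\phi=(1+\sqrt5)/2$ this gives
\[
2\sqrt5\,B^+=\phi-\phi^{-2}\psi,\qquad 2\sqrt5\,B^-=\phi^{-1}-\phi^{2}\psi .
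\]
Hence $50\,\Kbar=5+7E(\psi,\psi)-2\sqrt5\,\psi(Na)E(\psi,1)$, which by \eqref{Ep} is \eqref{b5}.

All Euler factors in \eqref{b3} and \eqref{b4} exceed $1$, so these values exceed $1/3$ and $1/4$. For $b=5$, the primes $2$ and $3$ alone show that $E(\psi,\psi)>1.3$ and $0<E(\psi,1)<0.61$. Thus $\Kbar>0.22>1/5$.

It remains to let $b\to\infty$. For $b\nmid u$ and $0\le t<b$,
\[
F(u,0,t)=2\sum_{r=1}^{(b-1)/2}\{ur^2/b\}-\#\big\{r\bmod b:\ \{ur^2/b\}\ge1-t/b\big\}.
\]
For $b\ge5$ this is an even integer: the sum of the $r^2$ is $b(b^2-1)/24$, and the residues counted come in pairs $\pm r$. The P\'olya--Vinogradov inequality $\sum_{s\le t}\psi(s)=O(\sqrt b\log b)$ gives $F(u,0,t)=b/2-t+O(\sqrt b\log b)$. If $2Na\equiv j\pmod b$, we conclude that
\[
B^\pm(Nad)=\frac1b\sum_{t=0}^{b-1}e\Big(\frac{jdF}{2b}\Big)
=\frac{\sin(\pi jd/2)}{\pi jd/2}+O_j\Big(\min\Big\{1,\frac{d\log b}{\sqrt b}\Big\}\Big).
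\]
The error is $O_j\big((db^{-1/2}\log b)^{1/8}\big)$. By \eqref{maj} and \eqref{third}, its contribution to the sum over $d$ in \eqref{prime} tends to zero in mean square. The main term vanishes for even $j$. For odd $j$ it equals $\pm2f(d)/\pi j$ with $f(d)=\chi_4(d)/d$. Equation \eqref{mean} now yields the limit $K_\infty/j^2$, where
\begin{equation}\label{Kinf}
K_\infty=\frac4{\pi^2}\prod_pE_p(f,f).
\end{equation}
The product converges absolutely and $E_p(f,f)\ge1-1/p$, so $K_\infty>0$. Theorem \ref{T2} is proved.

\section*{Appendix}

We prove \eqref{trace} by propagating Gaussian wave packets, a method used for smooth Hamiltonians in \cite{CRR}. As is usual for discontinuous maps (see, e.g., \cite{CKST}), we exclude orbits that pass near the jump. Excluding all of them would cost more than $\sqrt N$. It will suffice to exclude, in essence, those that do so in both the past and the future.

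We may assume that $N$ is large and $n^3\le N$, since otherwise the trace and the main term are both $O(n^3)$. Put $\delta=10\sqrt{n\log N/N}$. We call a quantity negligible if it is $O(N^{-10})$. The distance from a real number $x$ to $\ZZ$ is written $\|x\|$, and $\CC^N$ carries the standard inner product.

For $f$ on $\RR$ put $(\Pi f)(Q)=N^{-1/2}\sum_{l\in\ZZ}f(Q/N+l)$. Let $W_0$ multiply the Fourier transform $\widehat f(\xi)=\int f(x)e(-x\xi)\,dx$ by $e(-\xi^2/N)$. Poisson summation gives $U_0\Pi=\Pi W_0$. Let $W$ be multiplication by $e(N\alpha x)$ followed by $W_0$.

The Gaussians $G_s(x)=s^{-1/2}\exp(-\pi Nx^2/s)$ satisfy $W_0G_s=G_{s+2\i}$. For $z=(p,q)\in\RR^2$ and $|j|\le n$ define
\begin{gather*}
g_z^j(x)=(2nN)^{1/4}G_{n+2\i j}(x-q)\,e(Np(x-q)),\\
z_j=(p_j,q_j)=\big(p+j\alpha,\;q+2jp+j(j+1)\alpha\big).
\end{gather*}
Taking Fourier transforms, one finds
\begin{equation}\label{step}
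Wg_z^j=e\big(N(\alpha q+p_1^2)\big)\,g_{z_1}^{j+1}.
\end{equation}
Also $|g_z^j(x)|\le(2N/n)^{1/4}\exp(-\pi N(x-q)^2/5n)$. Hence $\Pi g_z^j$ has norm $O(1)$, and the part of $g^j_z$ in $|x-q|\ge\delta$ contributes negligibly. If $\|q\|\ge\delta$, then $\{x\}=x-\lfloor q\rfloor$ for $|x-q|<\delta$, and so
\begin{equation}\label{Ustep}
U\Pi g_z^j=e(-N\alpha\lfloor q\rfloor)\,\Pi Wg_z^j+O(N^{-20}).
\end{equation}

Put $\varphi_z=\Pi g_z^0$. Integrating first in $p$ shows that $N\int|\varphi_z\rangle\langle\varphi_z|\,dz$ is the identity, where the integral is over any product of two unit intervals. Thus $\Tr U^n=N\int I(z)\,dz$ with $I(z)=\langle\varphi_z,U^n\varphi_z\rangle$. We compare $I$ with
\[
I_0(z)=e(-N\alpha\nu(z))\,\langle\varphi_z,\Pi W^ng_z^0\rangle,\qquad
\nu(z)=\sum_{j=0}^{n-1}\lfloor q_j\rfloor .
\]
Both functions are $O(1)$.

Let $D_+$ be the set where $\|q_j\|<\delta$ for some $0\le j<n$. Let $D_-$ be the corresponding set for $-n\le j<0$, and let $D_0=\{\|2np\|<2\delta\}$. Outside $D_+$, iterating \eqref{Ustep} and using unitarity shows that $I-I_0$ is negligible. Outside $D_-$, the same argument shows that $U^{-n}\varphi_z$ equals $\Pi g^{-n}_{z_{-n}}$ up to a phase and a negligible error. Since $n\alpha\in\ZZ$, we have $q_{\pm n}\equiv q\pm2np\pmod1$. So $I$ and $I_0$ are both negligible outside $D_-\cup D_0$.

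This leaves the set $D_+\cap(D_-\cup D_0)$. Each pair $(q_i,q_j)$ with $i\ne j$, and each pair $(q_i,2np)$, is uniformly distributed modulo $\ZZ^2$. The set therefore has area $O(n^2\delta^2)$, and
\begin{equation}\label{I0}
\Tr U^n=N\int I_0(z)\,dz+O(Nn^2\delta^2).
\end{equation}

We integrate over $0\le q<1$ and $p=p^*+\eta$, where
\[
p^*=\frac m{2n}-\frac{(n+1)\alpha}2,\qquad|\eta|\le\frac1{4n},\qquad m=0,\dots,2n-1 .
\]
Then $q_n=q+m+2n\eta$, and $I_0$ is negligible unless $|\eta|<\delta/n$. In that range each $q_j$ is within $2\delta$ of its value at $\eta=0$. So $\nu(p,q)=\nu(p^*,q)$ outside a set of total area $O(n\delta^2)$, and we may make this replacement within the error of \eqref{I0}.

In the identity
\[
\langle\Pi f,\Pi g\rangle=\frac1N\sum_{x\in N^{-1}\ZZ}\ \sum_{l\in\ZZ}\overline{f(x)}\,g(x+l),
\]
applied to $I_0$ in this range, the terms $l\ne m$ are negligible. For $l=m$ the integral over $\eta$ extends to $\RR$ with negligible error. By \eqref{step},
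\[
W^ng_z^0=e(N\mathcal S(p,q))\,g_{z_n}^n,\qquad
\mathcal S(p,q)=\sum_{j=0}^{n-1}(\alpha q_j+p_{j+1}^2),
\]
and $\partial_p\mathcal S=2n(p+n\alpha)$. Put $y=x-q$. Since $Nn\alpha x\in\ZZ$, the total phase of the term $l=m$ is
\[
N\big[\mathcal S(p,q)+n\alpha y-2n\eta(p+n\alpha)\big]
\equiv N\big[\mathcal S(p^*,q)-n\alpha q-n\eta^2\big]\pmod1 .
\]
The integral over $\eta$ is Gaussian:
\[
\sqrt{2nN}\int_\RR G_{n+2\i n}(y-2n\eta)\,e(-Nn\eta^2)\,d\eta=e(-1/8)\,G_n(y).
\]
By Poisson summation, $\sum_xG_n(x-q)^2=\sqrt{N/2n}$ up to a negligible error. The $m$th strip thus contributes
\[
\sqrt{\frac N{2n}}\;e(-1/8)\int_0^1e\big(N[\mathcal S(p^*,q)-n\alpha q-\alpha\nu(p^*,q)]\big)\,dq .
\]
The bracket equals $\sum_{j=1}^np_j^2+\alpha\sum_{j=0}^{n-1}(\{q_j\}-q)$. At $p=p^*$ we have
\[
\sum_{j=1}^np_j^2=\frac{m^2}{4n}+\frac{\alpha^2n(n^2-1)}{12},\qquad
q_j\equiv q+\frac{jm}n+\alpha j^2\pmod1 .
\]
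Summing over $m$ and noting that $Nn^2\delta^2=100\,n^3\log N$, we obtain \eqref{trace}.

\begin{thebibliography}{99}

\bibitem{BT} M.V. Berry and M. Tabor, Level clustering in the regular spectrum, Proc. R. Soc. Lond. A {\bf 356} (1977) 375.

\bibitem{BGS84} O. Bohigas, M.-J. Giannoni and C. Schmit, Characterization of chaotic quantum spectra and universality of level fluctuation laws, Phys. Rev. Lett. {\bf 52} (1984) 1.

\bibitem{BGS01} E. Bogomolny, O. Giraud and C. Schmit, Periodic orbits contribution to the 2-point correlation form factor for pseudo-integrable systems, Commun. Math. Phys. {\bf 222} (2001) 327.

\bibitem{GMO} O. Giraud, J. Marklof and S. O'Keefe, Intermediate statistics in quantum maps, J. Phys. A {\bf 37} (2004) L303.

\bibitem{BS} E. Bogomolny and C. Schmit, Spectral statistics of a quantum interval-exchange map, Phys. Rev. Lett. {\bf 93} (2004) 254102.

\bibitem{BDS} E. Bogomolny, R. Dubertrand and C. Schmit, Spectral statistics of a pseudo-integrable map: the general case, Nonlinearity {\bf 22} (2009) 2101.

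\bibitem{Bog} E. Bogomolny, Level compressibility of certain random unitary matrices, arXiv:2202.11184.

\bibitem{SVG} L. Shou, A. Vikram and V. Galitski, Spectral anomalies and broken symmetries in maximally chaotic quantum maps, arXiv:2312.14067.

\bibitem{CRR} M. Combescure, J. Ralston and D. Robert, A proof of the Gutzwiller semiclassical trace formula using coherent states decomposition, Commun. Math. Phys. {\bf 202} (1999) 463.

\bibitem{CKST} C.-H. Chang, T. Kr\"uger, R. Schubert and S. Troubetzkoy, Quantisations of piecewise affine maps on the torus and their quantum limits, arXiv:0704.2692.

\end{thebibliography}

\end{document}
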